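\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
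\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\ub}{\vartriangleleft}
\newcommand{\rf}{\preccurlyeq}

\title{Uniform locales without overtness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54E15, 06D22, 03F65, 18F70}
\keywords{uniform frame, completion, overt locale, localic group, scattered topos}

\begin{document}

\begin{abstract}
Constructively, completions of uniform locales have so far been available only for overt locales. We remove this restriction. After a change to the definition of star-refinement which has no effect on overt locales, every uniform locale has a unique completion, given by regular Cauchy filters, and the complete uniform locales form a reflective subcategory. We also characterise the uniformisable overt locales, a problem left open by Manuell.

We then determine how much of the surrounding theory survives. Completion preserves arbitrary products of overt locales. It preserves all products if and only if every sublocale of the point is complemented, and the same principle is equivalent to the completeness of all localic groups and to the closed subgroup theorem without overtness. The completion theorem for entourage uniformities on arbitrary locales is equivalent to excluded middle.
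\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In \cite{Manuell} Manuell proved constructively that every \emph{overt} uniform locale has a unique completion and that completion is a reflection. Classically the hypothesis is vacuous, but constructively it is a serious restriction. Over a base locale $B$ it confines the theory to open maps $X \to B$. The closed complement of a proposition $p$ is a compact regular sublocale of the point, yet it is overt only when $p$ is decidable. The same is true of the compact group $2^I$, where $I$ is the set $\{0,1\}$ with its elements identified if $p$ holds. So the overt theory omits compact regular locales and is closed under neither sublocales nor products.

The aim of this paper is to prove the completion theorem for all locales. Overtness is normally used to define stars, through the condition `if $u$ meets $a$, then $u \le b$'. We replace this by the inequality
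\[u \wedge a \le \tv{u \le b},\]
where the right-hand side is the truth value of $u \le b$, viewed as an open. For overt locales nothing changes. In general, the point is that inequalities of this shape are exactly what Cauchy filters and strongly dense maps preserve. We obtain a class of uniform locales which is closed under sublocales and limits and includes all compact regular locales, and in which every object has a unique completion (Theorem~\ref{thm:completion}). The definition of completeness is the one in \cite{Manuell}.

We next turn to the problem of characterising the uniformisable overt locales. It is left open in \cite[Section 3]{Manuell}, where one necessary and one sufficient condition are given. We solve it in Theorem~\ref{thm:uniformisable}, and show that the known necessary condition is not sufficient.

One would like the rest of \cite{Manuell} to extend as well: the description by entourages, the preservation of products and the completeness of localic groups. In the final section we show that these extensions are not constructively provable, and we identify the logical principle equivalent to each (Theorems~\ref{thm:entourages} and~\ref{thm:scattered}). We also give versions which hold unconditionally. Completion preserves set-indexed products of overt locales (Theorem~\ref{thm:products}), where \cite{Manuell} treats finite ones, and every localic group is complete with respect to \emph{stably} dense embeddings (Proposition~\ref{prop:groups}). Two questions are not settled here: we do not characterise the uniformisable locales that are not overt, and we do not know whether every uniform locale embeds in an overt one.

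We close the introduction with some related work. The classical completion is due to Isbell \cite{Isbell}, K\v{r}\'{\i}\v{z} \cite{Kriz} and Banaschewski and Pultr \cite{BP90}, and Section~\ref{sec:completion} follows the plan of its constructive version in \cite{Manuell}. Johnstone \cite{J91} began the constructive theory. According to the account in \cite{Manuell}, on which we rely, he admits non-overt locales but does not treat completions. Henry's metric locales \cite{Henry} and Manuell's later construction by Cauchy sequences \cite{Sequences} assume overtness, while Kawai \cite{Kawai} and Isaev \cite{Isaev} complete structures on sets. The relation $\Subset$ of Section~\ref{sec:uniformisable} is the pointfree form of the rather below relation that Isaev uses for topological spaces. The use of nuclei on the base to study weak closedness goes back to Jibladze and Johnstone \cite{JJ}.

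\section{Background}

We argue in the internal logic of a topos with natural numbers object, without choice or excluded middle. General references are \cite{PP} and \cite[Part C]{Elephant}. Our notation follows \cite{Manuell}. In particular, $\O X$ is the frame of a locale $X$, a map $f$ has frame homomorphism $f^*$ with right adjoint $f_*$, and $a > 0$ means that $a$ is positive. We identify opens with open sublocales.

\subsection{Truth values as opens}

For a proposition $p$ we write $\tv{p} = \bigvee\{1 \mid p\}$, in whichever frame is under discussion. These opens are preserved by frame homomorphisms, and $\tv{-}$ turns conjunctions into meets and existential quantifiers into joins. If $a \le \tv{p}$, then $a = \bigvee\{a \mid p\}$. This gives a rule that we use constantly:
\begin{quote}
\emph{if $a \le \tv{p}$, then in proving $a \le b$ we may assume $p$.}
\end{quote}
For instance, $a \wedge \tv{a \le b} \le b$. A locale is overt when $\tv{-}\colon \Omega \to \O X$ has a left adjoint, and in that case
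\begin{equation}\label{eq:overt}
 a \le \tv{p} \iff (a > 0 \Rightarrow p).
\end{equation}

\subsection{Strong density}

A map $f\colon X \to Y$ of arbitrary locales is \emph{strongly dense} \cite{J89} if $f^*(a) \le \tv{p}$ implies $a \le \tv{p}$. Such maps are dense and closed under composition, and if $gf$ is strongly dense, then so is $g$. If $f$ is strongly dense and $X$ is overt, then $Y$ is overt and $a > 0 \iff f^*(a) > 0$, as is seen from \eqref{eq:overt}.

The \emph{weak closure} of a sublocale $S$ of $X$ is obtained by imposing on $X$ all inequalities $a \le \tv{p}$ that hold in $S$. It is the largest sublocale in which $S$ is strongly dense, and $S$ is \emph{weakly closed} if it equals its weak closure. If $e$ is strongly dense and $he$ factors through $S$, then $h$ factors through the weak closure of $S$.

\subsection{Boolean locales}\label{sec:boolean}

The following facts are needed only in Section~\ref{sec:rest}; see \cite[C1.1, C1.6]{Elephant}. The nuclei on $\O X$ form the frame of a locale $X_d$. The canonical map $X_d \to X$ is monic and epic, and it is universal among maps along which all opens of $X$ become complemented. The opens $a \wedge \neg b$ with $a,b \in \O X$ form a base of $X_d$. Passing to the smallest dense sublocale of $X_d$ gives an epimorphism onto $X$ from a \emph{Boolean} locale, that is, one whose frame is a Boolean algebra.

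We write $D = 1_d$. The projection $X \times D \to X$ is always epic, since $X_d \to X$ factors through it. Each $\tv{p}$ is complemented in $D$, so dense sublocales of $D$ are strongly dense. We say that \emph{$\Omega$ is scattered} if $D$ is Boolean, or equivalently, if every sublocale of $1$ is complemented. The toposes in which this holds are the scattered toposes of \cite{EJP}. The Sierpi\'nski topos is scattered without being Boolean, and $\Sh(\mathbb{R})$ is not scattered.

Locales in $\Sh(B)$ are the same as locales over $B$. The change of base $X \mapsto X \times B$ preserves set-indexed products, and the opens of $X$ give an internal base for $X \times B$. If $B$ is Boolean, then $\Sh(B)$ satisfies excluded middle. All its locales are then overt, and a map of them is strongly dense just when the underlying map of locales is dense.

\section{Covering uniformities}

A \emph{cover} of $X$ is a subset of $\O X$ with join $1$. We put $U \wedge V = \{u \wedge v \mid u \in U,\, v \in V\}$.

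\begin{definition}
Let $U,V \subseteq \O X$ and $a,b \in \O X$. We write
\begin{align*}
 U \rf V &\iff u \le \tv{\exists v \in V.\ u \le v} \text{ for all } u \in U, \\
 a \ub_U b &\iff u \wedge a \le \tv{u \le b} \text{ for all } u \in U.
\end{align*}
We say $U$ \emph{refines} $V$ if $U \rf V$, and that $U$ \emph{star-refines} $V$ if for every $u \in U$ there is a $v \in V$ with $u \ub_U v$.
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
 \item Refinement is a preorder in which $U \wedge V$ is a meet. A set refined by a cover is a cover.
 \item If $U$ is a cover and $a \ub_U b$, then $a \le b$.
 \item If $U \rf V$ and $a' \le a \ub_V b \le b'$, then $a' \ub_U b'$.
 \item We have $1 \ub_U 1$. If $a \ub_U b$ and $a' \ub_U b'$, then $a \wedge a' \ub_U b \wedge b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $U \rf V$ and $u \in U$. In bounding an open below $u$ we may assume $u \le v \in V$. Then $u \le \bigvee V$. If also $V \rf W$, then $u \le v \le \tv{\exists w \in W.\ u \le w}$. In the situation of (iii) we get $u \wedge a' \le v \wedge a \le \tv{v \le b} \le \tv{u \le b'}$. Part (ii) follows from $u \wedge a \le u \wedge \tv{u \le b} \le b$ by taking the join over $u$. The remaining claims hold because $\tv{-}$ preserves finite meets.
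\end{proof}

It follows that if $U$ and $U'$ star-refine $V$ and $V'$ respectively, then $U \wedge U'$ star-refines $V \wedge V'$.

\begin{definition}
A \emph{pre-uniform locale} is a locale $X$ with a filter $\U$ of covers, with respect to $\rf$, in which every member is star-refined by some member. The covers in $\U$ are called \emph{uniform}. We write $a \ub b$ if $a \ub_U b$ for some $U \in \U$. We say $\U$ is \emph{admissible} and $X$ is a \emph{uniform locale} if $b = \bigvee_{a \ub b} a$ for all $b \in \O X$.

A locale map $f\colon X \to Y$ between pre-uniform locales is \emph{uniform} if $f^*[V]$ is uniform whenever $V$ is. It is \emph{initial} if moreover these covers form a base of the filter on $X$, and a \emph{uniform embedding} if it is initial and $f^*$ is surjective.
\end{definition}

If $U$ is uniform, then so is
\[U^{\ub} = \{a \mid \exists u \in U.\ a \ub u\},\]
since it contains every uniform star-refinement of $U$.

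\begin{proposition}\label{prop:overt}
On overt locales these notions agree with those of \cite[Section 3]{Manuell}.
\end{proposition}
\begin{proof}
Put $\st(a,U) = \bigvee\{u \in U \mid u \wedge a > 0\}$. By \eqref{eq:overt}, $a \ub_U b$ means $\st(a,U) \le b$, and $U \rf V$ means that each positive member of $U$ lies in ${\downarrow}V$. So $U$ is equivalent to $U^+ = {\downarrow}\{u \in U \mid u > 0\}$. A uniformity in \cite{Manuell} is a filter $\W$ of covering downsets, ordered by inclusion, such that for each $V \in \W$ there is a $W \in \W$ with $W = W^+$ and $\st(w,W) \in V$ for all $w \in W$.

The downsets in a filter $\U$ of our kind form such a $\W$: if $U$ star-refines $V$, take $W = U^+$. Conversely, given $\W$, the set $\U = \{U \mid {\downarrow}U \in \W\}$ has finite meets and star-refinements. It is upward closed, for if $U \rf V$ and $W = W^+ \subseteq {\downarrow}U$, then $W \subseteq {\downarrow}V$. These constructions are mutually inverse and respect $\ub$ and uniform maps.
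\end{proof}

The reason for our definitions is the next lemma. By a \emph{$Z$-indexed proper filter} on $X$ we mean a map $\phi\colon \O X \to \O Z$ which preserves finite meets and satisfies $\phi(\tv{p}) \le \tv{p}$ for all $p$. Frame homomorphisms are examples, and so are the right adjoints $j_*$ of strongly dense maps.

\begin{lemma}\label{lem:transport}
Let $\phi$ be an indexed proper filter. Then $U \rf V$ implies $\phi[U] \rf \phi[V]$, and $a \ub_U b$ implies $\phi(a) \ub_{\phi[U]} \phi(b)$. In particular, $\phi$ preserves star-refinement.
\end{lemma}
\begin{proof}
We have $\phi(u) \wedge \phi(a) = \phi(u \wedge a) \le \tv{u \le b} \le \tv{\phi(u) \le \phi(b)}$. The argument for $\rf$ is the same.
\end{proof}

\begin{proposition}\label{prop:limits}
Pre-uniform locales are topological over $\Loc$. Sublocales and limits of uniform locales, with their initial structures, are uniform locales.
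\end{proposition}
\begin{proof}
Given maps $f_i\colon X \to X_i$ into pre-uniform locales, the covers $f_i^*[U]$ generate a filter. It has star-refinements by Lemma~\ref{lem:transport} and is clearly the initial structure. The opens $b$ satisfying $b = \bigvee_{a \ub b} a$ form a subframe of $\O X$ by Lemma~\ref{lem:basic}. If each $X_i$ is uniform, this subframe contains the image of each $f_i^*$ by Lemma~\ref{lem:transport}. For sublocales and limits these images generate $\O X$.
\end{proof}

Call a relation $R$ on $\O X$ \emph{approximating} if $b = \bigvee_{a R b} a$ for all $b$, and \emph{interpolative} if $R \subseteq R \circ R$. Write $a \prec b$ for $a^* \vee b = 1$. A locale is \emph{regular} if $\prec$ is approximating, and \emph{strongly regular} if $\prec$ contains an interpolative approximating relation. Compact regular locales and locales with a base of complemented opens are strongly regular. The covers used in \cite[Proposition 3.15]{Manuell} for overt locales now work in general.

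\begin{proposition}\label{prop:strongly_regular}
Every strongly regular locale carries an admissible uniformity.
\end{proposition}
\begin{proof}
Let $R$ witness strong regularity and take the filter generated by the covers $U = \{a^*,b\}$ for $aRb$. Since $a \ub_U b$, it only remains to find star-refinements. Given $a_0Ra_3$, interpolate to get $a_0Ra_1Ra_2Ra_3$ and let
\[W = \{a_0^*,a_1\} \wedge \{a_1^*,a_2\} \wedge \{a_2^*,a_3\}.\]
Each $w \in W$ lies below $a_2$ or $a_1^*$. In the first case $w \ub_W a_3$, since every member of $W$ is either disjoint from $a_2$ or below $a_3$. In the second case $w \ub_W a_0^*$ for a similar reason. So $W$ star-refines $\{a_0^*,a_3\}$.
\end{proof}

We record two more facts for use in the next section.

\begin{lemma}\label{lem:maps}
Let $Y$ be a uniform locale.
\begin{enumerate}
 \item Every initial map $k\colon Y \to K$ is a uniform embedding.
 \item If $j\colon X \to Z$ is strongly dense and $f,g\colon Z \to Y$ are locale maps with $fj = gj$, then $f = g$.
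\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $a \ub b$. Then $a \ub_{k^*[W]} b$ for some uniform cover $W$ of $K$. For $w \in W$ we have $a \wedge k^*(w) \le k^*(w) \wedge \tv{k^*(w) \le b} \le k^*k_*(b)$. Hence $a \le k^*k_*(b)$, and admissibility gives $b = k^*k_*(b)$.

ii) Let $a \ub_U b$ and $u \in U$. Then $j^*(f^*(a) \wedge g^*(u)) = j^*f^*(a \wedge u) \le \tv{u \le b}$. By strong density, $f^*(a) \wedge g^*(u) \le \tv{u \le b} \wedge g^*(u) \le g^*(b)$. Taking joins over $u$ and then over $a$ gives $f^*(b) \le g^*(b)$. The result follows by symmetry.
\end{proof}

\section{Completion}\label{sec:completion}

\begin{definition}
A uniform locale $X$ is \emph{complete} if every strongly dense uniform embedding of $X$ into a uniform locale is an isomorphism. A \emph{completion} of $X$ is a strongly dense uniform embedding of $X$ into a complete uniform locale.
\end{definition}

Equivalently, $X$ is complete if it is weakly closed in every uniform locale containing it. Strongly dense extensions of overt locales are overt, so for overt $X$ this is completeness in the sense of \cite{Manuell}.

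\begin{definition}
A $Z$-indexed proper filter $\phi$ on a pre-uniform locale $X$ is \emph{Cauchy} if $\phi[U]$ covers $Z$ for every uniform cover $U$. It is \emph{regular} if $\phi = \phi^\circ$, where $\phi^\circ(a) = \bigvee_{b \ub a} \phi(b)$.
\end{definition}

By Lemma~\ref{lem:transport}, if $\phi$ is Cauchy, then the covers $\phi[U]$ form a base for a pre-uniform structure on $Z$. We say that this structure is \emph{induced} by $\phi$.

\begin{lemma}\label{lem:filters}
Let $\phi$ and $\psi$ be $Z$-indexed Cauchy filters on $X$.
\begin{enumerate}
 \item The map $\phi^\circ$ is a regular Cauchy filter and induces the same structure as $\phi$.
 \item If $\psi \le \phi$ and $\phi$ is regular, then $\psi = \phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The map $\phi^\circ$ preserves finite meets by Lemma~\ref{lem:basic} and is proper since $\phi^\circ \le \phi$. We have $\phi[U^{\ub}] \rf \phi^\circ[U] \rf \phi[U]$, so it is Cauchy and induces the same structure.

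For regularity, let $b \ub_V a$ with $V$ uniform. As $V^{\ub\ub}$ is uniform, $\phi(b)$ is the join of the opens $\phi(b \wedge c)$ with $c \ub d \ub v \in V$. For such $c,d,v$ we have $\phi(b \wedge c) \le \phi(b \wedge v) \le \tv{v \le a}$, so we may assume $v \le a$. Then $d \ub a$ and $\phi(b \wedge c) \le \phi^\circ(d) \le \phi^{\circ\circ}(a)$. Thus $\phi^\circ(a) \le \phi^{\circ\circ}(a)$.

ii) If $b \ub_U a$ with $U$ uniform, then
\[\phi(b) = \bigvee_{u \in U} \phi(b) \wedge \psi(u) \le \bigvee_{u \in U} \phi(b \wedge u) \wedge \psi(u) \le \bigvee_{u \in U} \tv{u \le a} \wedge \psi(u) \le \psi(a).\]
Hence $\phi = \phi^\circ \le \psi$.
\end{proof}

Let $\C X$ be the locale presented by a generator $\kappa(a)$ for each $a \in \O X$, subject to
\begin{gather*}
 \kappa(1) = 1, \qquad \kappa(a \wedge b) = \kappa(a) \wedge \kappa(b), \qquad \kappa(\tv{p}) \le \tv{p}, \\
 \bigvee_{u \in U} \kappa(u) = 1, \qquad \kappa(a) \le \bigvee_{b \ub a} \kappa(b),
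\end{gather*}
for $a,b \in \O X$, $p \in \Omega$ and $U \in \U$. The generators form a base, and maps $f\colon Z \to \C X$ correspond to $Z$-indexed regular Cauchy filters $f^*\kappa$. We equip $\C X$ with the structure induced by $\kappa$, and let $\gamma\colon X \to \C X$ classify $\id^\circ$. For overt $X$, the third relation is equivalent to $\kappa(a) \le \tv{a > 0}$ for all $a$, so we recover the construction in \cite{Manuell}.

\begin{lemma}\label{lem:gamma}
The structure on $\C X$ is admissible, and $\gamma$ is initial and strongly dense.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transport}, $b \ub a$ implies $\kappa(b) \ub \kappa(a)$, so admissibility follows from the last relation. The map $\gamma$ is initial by Lemma~\ref{lem:filters}(i). Strong density may be checked on a base. If $\gamma^*\kappa(a) \le \tv{p}$, then every $b \ub a$ satisfies $b \le \tv{p}$ and hence $\kappa(b) \le \tv{p}$. Therefore $\kappa(a) \le \tv{p}$.
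\end{proof}

\begin{proposition}\label{prop:extension}
Let $j\colon X \to Y$ be an initial strongly dense map from a pre-uniform locale to a uniform locale. There is a unique map $k\colon Y \to \C X$ with $kj = \gamma$, and it is a strongly dense uniform embedding.
\end{proposition}
\begin{proof}
We claim that the proper filter $j_*$ is Cauchy and induces the uniformity of $Y$. If $U$ is a uniform cover of $X$, then $j^*[V] \rf U$ for some uniform cover $V$ of $Y$. By Lemma~\ref{lem:transport} we get $V \rf j_*j^*[V] \rf j_*[U]$, so $j_*[U]$ is a uniform cover.

Conversely, suppose $a \ub_W b$ in $Y$ and $w \in W$. Then $j^*(w \wedge j_*j^*(a)) \le j^*(w \wedge a) \le \tv{w \le b}$. Strong density gives $w \wedge j_*j^*(a) \le w \wedge \tv{w \le b} \le b$, and so $j_*j^*(a) \le b$. It follows that $j_*[j^*[V^{\ub}]] \rf V$ for each uniform cover $V$ of $Y$, which proves the claim.

Let $k$ classify $(j_*)^\circ$. It is initial by the claim and Lemma~\ref{lem:filters}(i), and hence a uniform embedding by Lemma~\ref{lem:maps}(i). Since $j^*j_* \le \id$, we have $j^*(j_*)^\circ \le \id^\circ$. Thus $kj = \gamma$ by Lemma~\ref{lem:filters}(ii). So $k$ is strongly dense because $\gamma$ is, and it is unique by Lemma~\ref{lem:maps}(ii).
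\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:completion}
Let $X$ be any pre-uniform locale.
\begin{enumerate}
 \item The uniform locale $\C X$ is complete. Up to unique isomorphism, $\gamma$ is the only initial strongly dense map from $X$ to a complete uniform locale.
 \item If $X$ is uniform, then $\gamma$ is the unique completion of $X$.
 \item The map $\gamma$ is the reflection of $X$ into the category of complete uniform locales.
\end{enumerate}
\end{theorem}
\begin{proof}
i) Let $e\colon \C X \to Y$ be a strongly dense uniform embedding into a uniform locale. Proposition~\ref{prop:extension} applied to $e\gamma$ gives a uniform map $k$ with $ke\gamma = \gamma$. By Lemma~\ref{lem:maps}(ii) we have $ke = \id$. Then $eke = e$, and the same lemma gives $ek = \id$. So $\C X$ is complete. For uniqueness, note that the map $k$ of Proposition~\ref{prop:extension} is an isomorphism when $Y$ is complete.

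ii) This follows from (i) and Lemma~\ref{lem:maps}(i).

iii) Let $f\colon X \to Y$ be a uniform map into a complete uniform locale. Then $\kappa_X f^*$ is a $\C X$-indexed Cauchy filter on $Y$. Let $g\colon \C X \to \C Y$ classify $(\kappa_X f^*)^\circ$. It is uniform by Lemma~\ref{lem:filters}(i). Now
\[\gamma_X^* g^*\kappa_Y(a) = \bigvee_{b \ub a} \gamma_X^*\kappa_X f^*(b) \le \bigvee_{b \ub a} f^*(b) = f^*\gamma_Y^*\kappa_Y(a),\]
so $g\gamma_X = \gamma_Y f$ by Lemma~\ref{lem:filters}(ii). As $Y$ is complete, $\gamma_Y$ is invertible, and $\gamma_Y^{-1}g$ extends $f$. The extension is unique by Lemma~\ref{lem:maps}(ii).
\end{proof}

\begin{remark}
Star-refinement was used only to know that $U^{\ub}$ is uniform whenever $U$ is. This weaker property also passes from $X$ to $\C X$, since $\kappa[U^{\ub}] \subseteq \kappa[U]^{\ub}$. The theorem therefore holds with the same proof for all filters of covers which have it. Classically, the admissible ones are the strong nearnesses of \cite{BP96}.
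\end{remark}

\begin{corollary}
Limits of complete uniform locales are complete. The completion of any sublocale of a complete uniform locale is its weak closure.
\end{corollary}
\begin{proof}
The first claim follows from reflectivity. For the second it suffices to show that a weakly closed sublocale $K$ of a complete $Y$ is complete. The inclusion extends to a map $\C K \to Y$. This factors through $K$, because $\gamma_K$ is strongly dense. So $\gamma_K$ has a uniform retraction, which is its inverse by Lemma~\ref{lem:maps}(ii).
\end{proof}

The following familiar statement could not even be formulated in the overt theory.

\begin{proposition}
Every compact regular locale $X$ has exactly one admissible uniformity. It consists of all covers and is complete.
\end{proposition}
\begin{proof}
An admissible uniformity exists by Proposition~\ref{prop:strongly_regular}. Fix one, and let $C$ be any cover. By admissibility and compactness there are a cover $a_1,\dots,a_n$, opens $c_k \in C$ and a single uniform cover $U$ with $a_k \ub_U c_k$. Each $u \in U$ satisfies $u = \bigvee_k u \wedge a_k \le \tv{\exists k.\ u \le c_k}$. So $U \rf C$ and $C$ is uniform.

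We show that $\kappa$ preserves joins. Let $a = \bigvee_i a_i$ and $b \ub_U a$. By regularity $\{c \mid c \prec u \in U\}$ is a cover, so $\kappa(b)$ is the join of the opens $\kappa(b \wedge c)$ with $c \prec u \in U$. Since $\kappa(b \wedge c) \le \tv{u \le a}$, we may assume $u \le a$. Then $c^*$ and the $a_i$ form a cover, whence $\kappa(c) \le \kappa(0) \vee \bigvee_i \kappa(a_i) = \bigvee_i \kappa(a_i)$. Thus $\kappa(a) \le \bigvee_i \kappa(a_i)$. So $\kappa$ is a surjective frame homomorphism with $\gamma^*\kappa = \id$, and $\gamma$ is an isomorphism.
\end{proof}

\section{Uniformisable locales}\label{sec:uniformisable}

In this section $X$ is overt, so that by Proposition~\ref{prop:overt} uniformisability has the same meaning as in \cite{Manuell}. There it is shown that strong regularity is sufficient. It is also shown to be necessary that some interpolative approximating relation be contained in the \emph{weakly rather below} relation, which asks that the weak closure of $a$ lie in $b$. The correct relation lies between the two.

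\begin{definition}
We write $a \Subset b$ if $a \ub_U b$ for some cover $U$. That is,
\[\bigvee\{u \in \O X \mid u \wedge a > 0 \Rightarrow u \le b\} = 1.\]
\end{definition}

By a \emph{uniform space} we mean a pre-uniform locale whose underlying locale is discrete.

\begin{theorem}\label{thm:uniformisable}
The following are equivalent for an overt locale $X$.
\begin{enumerate}
 \item $X$ is uniformisable.
 \item The relation $\Subset$ contains an interpolative approximating relation.
 \item $X$ is a sublocale of the completion of a uniform space.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, then $\ub$ is approximating and contained in $\Subset$, and it interpolates by \cite[Lemmas 2.4 and 3.10]{Manuell}. That (iii) implies (i) follows from Proposition~\ref{prop:limits}.

Suppose $R$ is as in (ii). Let $M$ be the set of upsets of $\O X$, and for $aRb$ put
\[E_{a,b} = \{(\alpha,\beta) \in M \times M \mid (a \in \alpha \Rightarrow b \in \beta) \text{ and } (a \in \beta \Rightarrow b \in \alpha)\}.\]
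These relations are reflexive and symmetric. If $aRcRb$, the composite of $E_{a,c} \cap E_{c,b}$ with itself is contained in $E_{a,b}$. So their finite intersections $E$ are basic entourages for a uniform space $M$. Its basic uniform covers are $\widehat{E} = \{S \subseteq M \mid S \times S \subseteq E\}$, by \cite[Theorem 3.8]{Manuell}. For $S \subseteq M$ define
\[\phi(S) = \bigvee\{u \in \O X \mid {\uparrow}v \in S \text{ for all positive } v \le u\}.\]
The set on the right is a downset, and it depends on $S$ in a way that preserves finite intersections. So $\phi$ preserves finite meets. If the set contains a positive open, then $S$ is inhabited, and so $\phi$ is proper by \eqref{eq:overt}.

To see that $\phi$ is Cauchy, let $E = \bigcap_{k=1}^n E_{a_k,b_k}$. Choose a cover $U$ with $a_k \ub_U b_k$ for all $k$. For $u \in U$ consider $S = \{{\uparrow}v \mid v \le u,\ v > 0\}$. If $v,v' \le u$ are positive and $v \le a_k$, then $u \wedge a_k > 0$ and so $v' \le u \le b_k$. Hence $S \in \widehat{E}$. As $u \le \phi(S)$, the set $\phi[\widehat{E}]$ is a cover.

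Thus $\phi^\circ$ classifies a map $f\colon X \to \C M$. Let $S_b = \{\alpha \in M \mid b \in \alpha\}$. By overtness $\phi(S_b) = b$. If $aRb$, the cover $\widehat{E}_{a,b}$ witnesses $S_a \ub S_b$. Therefore
\[b = \bigvee_{aRb} \phi(S_a) \le \phi^\circ(S_b) \le \phi(S_b) = b.\]
So $f^*\kappa(S_b) = b$ and $f$ is an embedding.
\end{proof}

With excluded middle $\Subset$ coincides with $\prec$, and we recover the classical fact that the uniformisable locales are the strongly regular ones. Constructively, every discrete locale satisfies (ii) with $R = {\le}$, whether or not it is regular. The next example, for which we use a classical metatheory, shows that $\Subset$ cannot be replaced by the weakly rather below relation.

\begin{example}
Let $X = \{x,y,0,1,2\}$ have basic opens $\{0\}$, $\{1\}$, $\{2\}$, $\{x,0,1\}$ and $\{y,1,2\}$. Map it to Sierpi\'nski space by sending $x,y$ to the closed point and $0,1,2$ to the open point. This map is open, so it is an overt locale in the Sierpi\'nski topos. A strongly dense inclusion of subspaces must be dense, and dense on the closed fibre. Since $0,1,2$ are isolated and the closed fibre is discrete, every open is weakly closed. So $\le$ itself is an interpolative approximating relation contained in the weakly rather below relation.

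However, (ii) fails. Otherwise $b = \{x,0,1\}$ would satisfy $b \Subset b$, as it is the least neighbourhood of $x$. A cover witnessing this has a global member $u$ containing $y$. Over the open point $u$ meets $b$ in $1$, so it must be contained in $b$ there. But $2 \in u$.
\end{example}

\section{Products, entourages and groups}\label{sec:rest}

Without overtness, strong density is no longer stable under products. We now trace the consequences of this for the other main results of \cite{Manuell}.

\subsection{Stable density and products}

\begin{definition}
A map $f\colon X \to Y$ is \emph{stably dense} if $f \times Z$ is dense for every locale $Z$. Equivalently, $f^*(a) \times Z = 0$ implies $a \times Z = 0$, for all $a \in \O Y$ and all $Z$.
\end{definition}

Taking $Z$ to be the closed complement of $p$ in $1$ shows that stably dense maps are strongly dense.

\begin{lemma}\label{lem:stable}
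\leavevmode
\begin{enumerate}
 \item A strongly dense map with overt domain is stably dense.
 \item If $\Omega$ is scattered, every strongly dense map is stably dense.
 \item A set-indexed product of stably dense maps is stably dense.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For overt $W$, the projection $W \times Z \to Z$ has image $\tv{W > 0}$. So $W \times Z = 0$ if and only if $W > 0$ implies $Z = 0$. Apply this to the overt locales $f^*(a)$ and $a$, which are positive together.

ii) Let $f\colon X \to Y$ be strongly dense and suppose $f^*(a) \oplus (\tv{p} \wedge \neg\tv{q}) = 0$ in $X \times D$. Since $X \times D \to X$ is epic, $f^*(a \wedge \tv{p}) \le \tv{q}$ in $X$. Hence $a \wedge \tv{p} \le \tv{q}$, and $a \oplus (\tv{p} \wedge \neg\tv{q}) = 0$. Opens of this form are a base, so $f \times D$ is dense. As $D$ is Boolean, we may apply (i) inside $\Sh(D)$ and find that $f \times Z \times D$ is dense for every $Z$. Finally, $Y \times Z \times D \to Y \times Z$ is epic, so $f \times Z$ is dense.

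iii) Under excluded middle a product of dense maps is dense, because a basic open of a product is zero only if one of its factors is. (In the usual construction of frame coproducts \cite[Chapter IV]{PP}, the tuples with a zero entry form a saturated downset. No choice is involved.) Now let $f = \prod_i f_i$ with each $f_i$ stably dense, and suppose $f^*(a) \times Z = 0$. Take an epimorphism $B \to a \times Z$ with $B$ Boolean. Then $f^*(a) \times B = 0$. In $\Sh(B)$ the map $f \times B$ is a product of dense maps, and so $a \times B = 0$. Since $B$ maps to $a$, we get $B = 0$ and hence $a \times Z = 0$.
\end{proof}

\begin{theorem}\label{thm:products}
For every set-indexed family of overt pre-uniform locales $X_i$, the canonical map $\C(\prod_i X_i) \to \prod_i \C X_i$ is an isomorphism. If $\Omega$ is scattered, the $X_i$ need not be overt.
\end{theorem}
\begin{proof}
In either case $\prod_i \gamma_{X_i}$ is strongly dense by Lemma~\ref{lem:stable}. It is initial and its codomain is complete, so Theorem~\ref{thm:completion}(i) applies.
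\end{proof}

Note that the index set need not have decidable equality and that the product need not be overt.

\subsection{Entourages}

The entourage axioms can be written without existential quantification over $X$, so they too make sense on any locale. We state them in terms of generalised points.

\begin{definition}
An \emph{entourage-uniform locale} is a locale $X$ with a filter $\E$ on $\O(X \times X)$ of reflexive relations, closed under taking converses, such that
\begin{itemize}
 \item for each $E \in \E$ there is an $F \in \E$ with $(x,y) \in F \wedge (y,z) \in F \vdash (x,z) \in E$,
 \item each open $b$ is the join of those $a$ for which $x \in a \wedge (x,y) \in E \vdash y \in b$ for some $E \in \E$.
\end{itemize}
Uniform embeddings, completeness and completions are defined as before, within the class of entourage-uniform locales.
\end{definition}

For overt locales this is the definition in \cite[Section 2]{Manuell}. Sublocales inherit such structures. Every uniform locale has one, with basic entourages $\overline{U} = \bigvee_{u \in U} u \oplus u$. Indeed, if $a \ub_U b$, then $x \in a \wedge (x,y) \in \overline{U} \vdash y \in b$. This gives the second axiom, and it gives the first for $F = \overline{U}$ and $E = \overline{V}$ when $U$ star-refines $V$.

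\begin{lemma}\label{lem:entourage_epi}
Let $C$ be entourage-uniform and $j\colon X \to W$ stably dense. If $f,g\colon W \to C$ satisfy $fj = gj$, then $f = g$.
\end{lemma}
\begin{proof}
Let $a,b,E$ be as in the second axiom and let $F$ be as in the first. Let $Z \subseteq W$ be the intersection of $f^*(a)$ with the closed complement of $g^*(b)$, and consider the open
\[O = \{(w,z)\colon W \times Z \mid (f(z),f(w)) \in F \wedge (g(w),g(z)) \in F\}.\]
If $(j(x),z) \in O$, then $(f(z),g(z)) \in E$ and so $g(z) \in b$, which is impossible on $Z$. Hence $(j \times Z)^*(O) = 0$ and $O = 0$. But $(z,z) \in O$ by reflexivity, so $Z = 0$. Thus $f^*(a) \le g^*(b)$. We conclude by taking the join over $a$ and using symmetry.
\end{proof}

The next result shows that it was essential to work with covers in Theorem~\ref{thm:completion}.

\begin{theorem}\label{thm:entourages}
The following are equivalent.
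\begin{enumerate}
 \item Excluded middle.
 \item Every entourage-uniform locale has a completion, and any two completions are isomorphic under it.
 \item Admissible uniformities on a locale which have the same entourages are equal.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (i) all locales are overt, and (ii) and (iii) follow from \cite[Theorems 3.8, 3.11 and 4.12]{Manuell}.

For the converses, fix a proposition $p$. Let $T$ be the sublocale of the discrete uniform locale $2$ whose part over $0$ is the open sublocale $p$ of $1$ and whose part over $1$ is its closed complement. These two parts have product $0$, so $T \to 1$ is monic. Give $\N$ the uniformity generated by the partitions
\[\{\{0\},\dots,\{k-1\},\{n \mid n \ge k\}\},\]
and let $A = \C\N$. The filter generated by the tails is a point $\infty$ of $A$. The two maps $n \mapsto 2n + i$, for $i \in 2$, extend to maps $A \to A$ fixing $\infty$. Together they restrict to a map $h\colon A \times T \to A$ which is constant on $\{\infty\} \times T$.

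Put $X = \N \times T$. The embedding $e_1 = \gamma \times T\colon X \to A \times T$ is stably dense by Lemma~\ref{lem:stable}. The map $e_2 = he_1$ is also an embedding, since $(n,i) \mapsto 2n+i$ is a bijection $\N \times 2 \to \N$. Let $Y \subseteq A$ be the weak closure of $e_2$. Then $h$ factors through $Y$, and we regard $h$ and $e_2$ as maps into $Y$.

The embeddings $e_1$ and $e_2$ induce two uniformities on $X$. Their basic entourages relate $(n,i)$ to $(m,j)$ when, respectively,
\[i = j \wedge (n = m \vee n,m \ge k) \qquad\text{and}\qquad (i = j \wedge n = m) \vee n,m \ge k.\]
Since $T \to 1$ is monic, $i = j$ holds identically on $X \times X$. So the entourages agree.

We claim that there are an entourage-uniform locale $C$ and embeddings $c_1\colon A \times T \to C$ and $c_2\colon Y \to C$ with $c_1e_1 = c_2e_2$. Under (ii), completions of $A \times T$ and of $Y$ are both completions of $X$, and so may be identified. Under (iii), the two uniformities on $X$ agree and we take $C = \C X$, using Proposition~\ref{prop:extension}.

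Now $c_1e_1 = c_2he_1$, so $c_1 = c_2h$ by Lemma~\ref{lem:entourage_epi}. Therefore $h$ is an embedding. Restricting to $\{\infty\} \times T$ shows that $T \to 1$ is an embedding. In particular, the part of $T$ over $1$ is an open of the form $\tv{q}$. This says that $p \vee q$ holds and $p \wedge q$ fails, so $p \vee \neg p$.
\end{proof}

\subsection{Localic groups}

Any localic group $G$ is entourage-uniform for the \emph{two-sided} structure. Its basic entourages are
\[T_u = \{(x,y)\colon G \times G \mid x^{-1}y \in u \wedge xy^{-1} \in u\},\]
where $u$ is an open neighbourhood of the identity. The verification in \cite[Lemma 5.7]{Manuell} needs no overtness once the axioms are written as above. For the first axiom one takes a neighbourhood $v$ with $v \cdot v \le u$. For the second one uses that $b$ is the join of those $a$ with $a \cdot u \le b$ for some neighbourhood $u$. Inclusions of localic subgroups are uniform embeddings.

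Overt localic groups are complete for this structure by \cite[Theorem 5.10]{Manuell}, which is the constructive form of a theorem of Banaschewski and Vermeulen \cite{BV}. By a change of base we can extend this to all groups.

\begin{proposition}\label{prop:groups}
Every stably dense uniform embedding $j$ of a localic group $G$ into an entourage-uniform locale $Y$ is an isomorphism.
\end{proposition}
\begin{proof}
Take an epimorphism $y\colon B \to Y$ with $B$ Boolean and work in $\Sh(B)$. The entourages of $Y$ generate a uniformity on the overt locale $Y \times B$, which is admissible because the opens of $Y$ give a base. Likewise the neighbourhoods of the identity in $G$ give a neighbourhood base for the group $G \times B$, so the induced uniformity on $G \times B$ is the two-sided one. The embedding $j \times B$ is dense and hence strongly dense. By the theorem just quoted it is an isomorphism. So $y$ factors through $j$, and $j$ is an epic embedding.
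\end{proof}

Classically every localic subgroup is closed \cite{IKPR}, and constructively every overt one is weakly closed \cite{J89}. Our last theorem says exactly when overtness can be dropped from this result, from the completeness of groups and from Theorem~\ref{thm:products}.

\begin{theorem}\label{thm:scattered}
The following are equivalent.
\begin{enumerate}
 \item $\Omega$ is scattered.
 \item Completion preserves all products of pre-uniform locales.
 \item Completion preserves binary products of uniform locales.
 \item Every localic group is complete for its two-sided entourage structure.
 \item Every localic subgroup of a localic group is weakly closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:products} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Lemma~\ref{lem:stable}(ii) and Proposition~\ref{prop:groups} give (i)$\Rightarrow$(iv). For (iv)$\Rightarrow$(v), apply (iv) to the embedding of the subgroup in its weak closure.

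It remains to deduce (i) from (iii) and from (v). As $b \vee b^*$ is always dense, it suffices to show that every dense open $a$ of $D$ equals $1$. Recall that such an $a$ is strongly dense and that $D \to 1$ is monic.

Assume (iii). The locale $D$ has a base of complemented opens, so Proposition~\ref{prop:strongly_regular} gives it an admissible uniformity. Give $a$ and its closed complement $S$ the induced ones. Then $a \times S = a \times_D S = 0$. Since $\gamma$ is dense, $\C 0 = 0$, and so $\C a \times \C S = 0$. But Proposition~\ref{prop:extension} gives a map $D \to \C a$, and hence a map $S \to \C a \times \C S$. Thus $S = 0$ and $a = 1$.

Assume (v). If $T \to 1$ is monic, then maps $Z \to 1 + T$ correspond to those complemented opens of $Z$ which admit a map to $T$. These are closed under symmetric difference, so $1 + T$ is a localic group. Taking $T = a$ and $T = D$, we find that $1 + a$ is a strongly dense localic subgroup of $1 + D$. It is weakly closed by (v), and so $a = 1$.
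\end{proof}

In particular, in $\Sh(\mathbb{R})$ there is a localic group with a proper strongly dense open subgroup. In the Sierpi\'nski topos, on the other hand, all five statements hold, although those of Theorem~\ref{thm:entourages} fail.

\end{document}
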